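# Lifting exceptional collections to Burniat surfaces, and infinitely many quasi-phantoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every full exceptional collection of line bundles on the del Pezzo surface of degree 6 lifts to an exceptional collection on every Burniat surface with $K_X^2=6$. For all but finitely many collections, the lift has a formal DG algebra of endomorphisms that does not depend on the surface. The complements are quasi-phantoms with $K_0=\mathbb Z_2^6$, and on each surface they fall into infinitely many equivalence classes. Every Burniat surface with $K_X^2=5$ or $4$ also contains infinitely many non-equivalent quasi-phantoms.

## 1. Introduction

In [AO], Alexeev and Orlov constructed an exceptional collection of six line bundles on any Burniat surface $X$ with $K_X^2=6$. It gives a decomposition
$$\mathbf D^b(\operatorname{coh}(X))=\langle\mathcal D,\mathcal A\rangle$$
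in which $\mathcal D$ does not depend on $X$. The complement $\mathcal A$ is a quasi-phantom, that is, a nonzero category with trivial Hochschild homology and finite Grothendieck group.

They start from one three-block collection on $Y=\mathrm{Bl}_3\mathbb P^2$ and lift it along $\operatorname{Pic}X\to\operatorname{Pic}X/\mathrm{Tors}=\operatorname{Pic}Y$. As in [BBS], the difficulty is to choose the torsion twists. The surface $Y$ has infinitely many other full exceptional collections of line bundles, and [AO] lifts them only numerically.

In this paper we show that **all of them lift to exceptional collections on $X$** (Theorem 4.2). With finitely many possible exceptions, the DG algebra of our lift is formal and $\mathcal D$ does not depend on $X$ (Proposition 4.5).

The complements give new categories. A given triangulated category is the complement of only finitely many collections of six line bundles. Hence **each $X$ contains infinitely many pairwise non-equivalent quasi-phantoms** (Theorem 5.2). The last statement also holds for all Burniat surfaces with $K_X^2=5$ or $4$ (Theorem 6.1).

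The closest earlier work is by Coughlan [Co]. He found collections of maximal length on Burniat surfaces with $3\le K_X^2\le6$, and gave a computer search for the lifts of any one prescribed numerical collection. We use his pushforward formula; another algorithm for the cohomology of divisors is in [Ch]. A fibration $X\to\mathbb P^1$ lets us treat all numerical collections at once, by computing eleven line bundles by hand.

Ma, Xiong and Yang [MXY] recently found infinitely many non-equivalent phantoms on a rational surface. They also move part of a collection along a ruling, and they distinguish the complements by Hochschild cohomology, following [Ku]. We use instead the entropy of the inverse Serre functor [DHKK], which needs no enhancement. Theorem 4.2 answers the Burniat analogue of the first part of their Question B.

The ground field $\mathrm k$ is algebraically closed, with $\operatorname{char}\mathrm k\ne2$. Assertions about $K_0$ and Hochschild homology, and thus about being a phantom or quasi-phantom, are made for $\mathrm k=\mathbb C$. Equivalences are exact and $\mathrm k$-linear. Collections are counted up to a common twist by a line bundle.

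## 2. Line bundles on Burniat surfaces

We keep the notation of [AO, §2]. The surface $X$ is a $\mathbb Z_2^2$-cover $\pi\colon X\to Y$ with branch divisors $\sum\bar A_i$, $\sum\bar B_i$, $\sum\bar C_i$, where $0\le i\le3$. The curves $\bar A_0,\bar B_0,\bar C_0$ are contracted by $Y\to\mathbb P^2$. Let $H$ be the class of a line, and write $(d;a,b,c)$ for $dH-a\bar A_0-b\bar B_0-c\bar C_0$. The other branch curves have classes
$$
\begin{array}{ll}
\bar A_3=(1;0,1,1),&\quad \bar A_1=\bar A_2=f_1=(1;0,1,0),\\
\bar B_3=(1;1,0,1),&\quad \bar B_1=\bar B_2=f_2=(1;0,0,1),\\
\bar C_3=(1;1,1,0),&\quad \bar C_1=\bar C_2=f_3=(1;1,0,0).
\end{array}
$$
We have $\pi^*\bar A_i=2A_i$, and so on. Let $A,B,C$ denote the three sets of four ramification curves.

The map $\frac12\pi^*$ is an isometry $\operatorname{Pic}Y\to\operatorname{Pic}X/\mathrm{Tors}$ taking $-K_Y$ to the ample class $K_X$. We write $\bar D\in\operatorname{Pic}Y$ for the class of a divisor $D$ on $X$, and put $\deg D=K_XD$. By Riemann–Roch,
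$$\chi(X,D)=1+\tfrac12\bar D(\bar D+K_Y)=\chi(Y,-\bar D).\tag{1}$$
A divisor is *acyclic* if all its cohomology vanishes.

Three relabelings preserve this description:

- the rotation $A\to B\to C\to A$;
- the exchange $A_1\leftrightarrow A_2$;
- the exchange $\iota$ of the indices $0$ and $3$, which corresponds to the other contraction $Y\to\mathbb P^2$.

For $S\subset A\cup B\cup C$, let $\bar S$ be the sum of the corresponding branch curves. For a class $\bar D\equiv\bar S \pmod 2$, set
$$[\bar D,S]=\sum_{\Gamma\in S}\Gamma+\pi^*\tfrac12(\bar D-\bar S)\in\operatorname{Pic}X .$$
This is a lift of $\bar D$, and $[\bar D,S]+[\bar D',S']=[\bar D+\bar D',S\triangle S']$. An integral combination $D$ of the twelve curves equals $[\bar D,S]$, where $S$ is the set of curves with odd coefficient. Also $K_X=[-K_Y,A\cup B\cup C]$.

The next lemma is a case of the formula in [Co, §2], which rests on [Pa].

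**Lemma 2.1.** *For $D=[\bar D,S]$ one has*
$$\pi_*\mathcal O_X(D)=\bigoplus_\Delta\mathcal O_Y(-N_\Delta),\qquad N_\Delta=\tfrac12\big(\overline{S\triangle\Delta}-\bar D\big),$$
*where $\Delta$ runs over $\varnothing$, $A\cup B$, $A\cup C$, $B\cup C$. The four classes for $-D$ are $N_\Delta+\bar D$.*

*Proof.* By the projection formula we may assume that $D=\sum_{\Gamma\in S}\Gamma$. The eigensheaves of $\pi_*\mathcal O_X$ are $\mathcal O_Y(-\frac12\bar\Delta)$. A local generator of such a sheaf, viewed as a function on $X$, vanishes simply along the curves of $\Delta$ and along no other curve. Functions from $Y$ have even order along every ramification curve. So allowing simple poles along $S$ enlarges the eigensheaf to $\mathcal O_Y(-\frac12\bar\Delta+\overline{S\cap\Delta})=\mathcal O_Y(-N_\Delta)$. The last assertion follows from $-D=[-\bar D,S]$. ∎

On a blowup of $\mathbb P^2$ at distinct points, call a class $N=dH-\sum m_pE_p$ *elementary* in the following two cases:

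- $d\in\{1,2\}$ and all $m_p\in\{0,1\}$;
- $d=3$, one $m_p$ equals $2$, and the others lie in $\{0,1\}$.

Then $-N$ is acyclic. In the first case it has the cohomology of $\mathcal O_{\mathbb P^2}(-d)$. In the second, its Serre dual has the cohomology of the ideal sheaf of a point in $\mathbb P^2$.

**Lemma 2.2.** *Let $D=[\bar D,S]$.*

1. *If $\bar D$ is nef and big, then $H^1(X,-D)=0$.*
2. *Suppose that $\bar Df_1=1$ and $\chi(D)=0$. If $S$ contains exactly two curves of $B$ and exactly one of $C_1,C_2$, then $D$ is acyclic.*

*Proof.* (1) Let $E$ be one of the six $(-1)$-curves, which generate the cone of curves of $Y$. A reduced curve has intersection at least $-1$ with $E$. So the integer $(N_\Delta+\bar D)E=\frac12(\overline{S\triangle\Delta}+\bar D)E$ is nonnegative. Thus $N_\Delta+\bar D$ is nef and big, and Kawamata–Viehweg vanishing applies. It is valid here in any characteristic, because the cohomology of a line bundle on a toric surface does not depend on the characteristic.

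(2) The nef class $f_1$ has degree $1$ on $\bar B_0,\dots,\bar B_3,\bar C_1,\bar C_2$ and degree $0$ on the other branch curves. Each set $S\triangle\Delta$ contains exactly three of these six curves, so $N_\Delta f_1=1$. Both $-N_\Delta$ and $K_Y+N_\Delta$ have degree $-1$ on $f_1$, so neither is effective. Hence $h^0(D)=h^2(D)=0$, and $\chi(D)=0$ gives $h^1(D)=0$. ∎

The hypothesis of (2) is unchanged when we add a multiple of $A_1$ to $D$. This is what produces infinite series.

It remains to find enough acyclic divisors with $\bar Df_1=0$. We use the 2-torsion divisors
$$\epsilon=A_0+C_3-A_3-C_0,\qquad t=B_0+A_3-B_1,\qquad t'=B_3+A_0-B_1 .$$
The relabeling $\iota$ fixes the class of $\epsilon$ and exchanges $t$ and $t'$.

**Lemma 2.3.** *All divisors $D$ in Table 1 are acyclic. In the rows without a star, $H^1(-D)=0$. In row 9, $-D$ is acyclic as well.*

| | $D$ | $\bar D$ | $N_\varnothing$ | $N_{A\cup B}$ | $N_{A\cup C}$ | $N_{B\cup C}$ |
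|---|---|---|---|---|---|---|
| 1 | $A_1-C_3$ | $(0;-1,0,0)$ | 1;110 | 3;112 | 2;110 | 3;201 |
| 2★ | $A_1+\epsilon$ | $(1;0,1,0)$ | 1;010 | 2;101 | 1;100 | 3;102 |
| 3 | $C_3+t$ | $(1;1,1,0)$ | 1;001 | 2;011 | 2;000 | 2;101 |
| 4 | $C_3+A_1-A_2+t'$ | $(1;1,1,0)$ | 2;011 | 1;001 | 2;101 | 2;000 |
| 5 | $C_3+t+t'$ | $(1;1,1,0)$ | 1;001 | 2;011 | 2;100 | 2;001 |
| 6 | $A_1+t$ | $(1;0,1,0)$ | 1;001 | 1;001 | 2;100 | 3;211 |
| 7 | $A_1-C_3+t'$ | $(0;-1,0,0)$ | 2;111 | 2;111 | 3;211 | 2;100 |
| 8★ | $A_1-C_3+\epsilon+t'$ | $(0;-1,0,0)$ | 2;111 | 1;000 | 3;211 | 3;211 |
| 9 | $C_0+C_3-A_1+t$ | $(0;1,0,-1)$ | 2;011 | 2;011 | 2;001 | 3;112 |
| 10★ | $C_3-C_0+t$ | $(1;1,1,1)$ | 1;000 | 2;010 | 2;000 | 2;101 |
| 11 | $C_3-C_0+t+t'$ | $(1;1,1,1)$ | 1;000 | 2;010 | 2;100 | 2;001 |

*Table 1. An entry d;abc stands for $(d;a,b,c)$.*

*Proof.* The entries come from Lemma 2.1, in the form $N_\Delta=N_\varnothing+\frac12\bar\Delta-\overline{S\cap\Delta}$. The three nonzero values of $\frac12\bar\Delta$ are $(3;0,1,2)$, $(3;1,2,0)$ and $(3;2,0,1)$.

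Every $N_\Delta$ in the table is elementary. In the rows without a star, every $N_\Delta+\bar D$ is elementary or is one of the nef and big classes 3;101, 3;110, 3;111, 4;221. In row 9 all four are elementary. ∎

## 3. Exceptional collections on $\mathrm{Bl}_3\mathbb P^2$

A *numerical type* is a sequence $\bar R_1,\dots,\bar R_6\in\operatorname{Pic}Y$ with $\chi(Y,\bar R_j-\bar R_i)=0$ for $i<j$. Any full exceptional collection $(\mathcal O(\bar R_6),\dots,\mathcal O(\bar R_1))$ on $Y$ gives one. By (1), so does any exceptional collection $(\mathcal O(R_1),\dots,\mathcal O(R_6))$ on $X$.

Extend the sequence to all $i\in\mathbb Z$ by $\bar R_{i+6}=\bar R_i+K_Y$, and put $\bar T_i=\bar R_i-\bar R_{i+1}$.

The pencil $|f_1|$ has two reducible fibers, $\bar A_0+\bar C_3$ and $\bar A_3+\bar C_0$. A *fiber chain* is a sequence of one of the forms
$$(f_1),\qquad(e,\ f_1-e),\qquad(e,\ f_1-e-e',\ e'),\qquad(e'-e,\ e,\ f_1-e-e'),$$
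where $e$ and $e'$ are components of different reducible fibers. A sum of consecutive terms of a fiber chain has degree $0$, $1$ or $2$.

**Lemma 3.1.** *After a rotation of $A,B,C$ and a shift of the indices, any numerical type has the following form. For some $k$, both $(\bar T_1,\dots,\bar T_{k-1})$ and $(\bar T_{k+1},\dots,\bar T_5)$ are fiber chains, and $\bar T_kf_1=\bar T_6f_1=1$.*

*Proof.* By Riemann–Roch, $\bar T_1,\dots,\bar T_6$ form a toric system: their sum is $-K_Y$, cyclic neighbors have intersection $1$, and other distinct pairs are orthogonal. By Hille and Perling [HP, Proposition 2.7], there are a smooth complete toric surface $Z$ and an isometry $\operatorname{Pic}Y\cong\operatorname{Pic}Z$ taking the $\bar T_i$ to the six boundary curves. It takes $K_Y$ to $K_Z$.

The surface $Z$ is a toric blowup of a Hirzebruch surface. So its boundary consists of two sections and two fibers of a ruling, and the fibers have four components in total. The self-intersections in a fiber are therefore $(0)$, $(-1,-1)$, $(-1,-2,-1)$ or $(-2,-1,-2)$. In the last case the middle component has multiplicity 2.

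The fiber class $f$ satisfies $f^2=0$ and $fK_Y=-2$. So it is one of $f_1,f_2,f_3$, and we may assume $f=f_1$. The classes with $e^2=eK_Y=-1$ and $ef_1=0$ are the four components of the reducible fibers. This gives the four forms; in the last one, $e'$ is the sum of the first two terms. ∎

We call the maximal intervals of $\mathbb Z$ on which $\bar R_if_1$ is constant the *segments*. There are two segments in each period.

## 4. Exceptional collections on Burniat surfaces

Let $W\cong\mathbb Z_2^2$ be the group of subsets of $B$ of even size, modulo complementation. If $D=[\bar D,S]$ and $|S\cap B|$ is even, let $w(D)\in W$ be the class of $S\cap B$. Thus $w(D)\neq0$ means $|S\cap B|=2$. The elements $w(t)$ and $w(t')$ generate $W$.

**Lemma 4.1.** *Every fiber chain has a lift whose terms are divisors $[\bar D,S]$ with $C_1,C_2\notin S$ and $|S\cap B|$ even, and which has the following properties.*

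1. *Every sum $P$ of consecutive terms is acyclic.*
2. *The sums $P$ with $H^1(-P)\ne0$, if there are any, all contain a common term.*
3. *Consider the values of $w$ on the initial sums, including the empty one. For a one-term chain they are $0$. For a two-term chain they lie in $\{0,w(t)\}$. For a three-term chain there are at most three of them. The same holds for the terminal sums.*

*Proof.* Consider three sequences $(D_1,D_2,D_3)$:
$$
\begin{array}{rlll}
\mathrm{I}:&A_2-C_3,&C_0+C_3-A_1+t,&A_1-C_0;\\
\mathrm{II}:&A_2-C_3+\epsilon+t',&C_3-C_0+t+t',&C_0+A_1-A_2+t;\\
\mathrm{III}:&C_3-C_0+t,&A_1-C_3,&C_0+C_3-A_1+t'.
\end{array}
$$
Up to $\iota$ and $A_1\leftrightarrow A_2$, their consecutive sums are the following rows of Table 1.

| | $D_1$ | $D_2$ | $D_3$ | $D_1+D_2$ | $D_2+D_3$ | $D_1+D_2+D_3$ |
|---|---|---|---|---|---|---|
| I | 1 | 9 | 1 | 4 | 3 | 6 |
| II | 8★ | 11 | 4 | 8★ | 4 | 2★ |
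| III | 10★ | 1 | 9 | 7 | 3 | 5 |

This gives (1) and (2) for these sequences. For (3), in each of them some nonempty consecutive sum has $w=0$ (row 1 or 2). So two initial sums have the same value, and so do two terminal sums.

The negative of row 9 is also acyclic. This gives two more sequences with the same properties:
$$\mathrm I'=(D_1+D_2,\,-D_2,\,D_2+D_3)\ \text{ from I},\qquad \mathrm{III}'=(D_1,\,D_2+D_3,\,-D_3)\ \text{ from III}.$$
Indeed, each has the same initial sums as the original. It also has the same consecutive sums, except for the sign of row 9.

For three-term chains, the required properties are preserved by $\iota$ and by reversing the order.

- I, I′ and II lift $(e,f_1-e-e',e')$ for $(e,e')=(\bar A_0,\bar A_3)$, $(\bar C_0,\bar C_3)$ and $(\bar A_0,\bar C_0)$. Reversal exchanges $e$ and $e'$. Together with $\iota$, this gives all eight pairs.
- III and III′ lift $(e'-e,e,f_1-e-e')$ for $(e,e')=(\bar A_0,\bar A_3)$ and $(\bar C_0,\bar C_3)$. Reversal replaces $e'$ by $f_1-e'$. Together with $\iota$, this again gives all eight pairs.

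The four two-term chains are lifted by $(D_1,D_2+D_3)$ and $(D_3,D_1+D_2)$, taken from I, and by their reversals. The chain $(f_1)$ is lifted by $A_1+\epsilon$. ∎

For $L_i=\mathcal O_X(R_i)$, $1\le i\le 6$, we put $R_{i+6}=R_i-K_X$ and $T_i=R_i-R_{i+1}$. By Serre duality, if six consecutive $L_i$ form an exceptional collection, then any six consecutive ones do.

**Theorem 4.2.** *Let $X$ be any Burniat surface with $K_X^2=6$. Every numerical type lifts to an exceptional collection $(L_1,\dots,L_6)$ of line bundles on $X$. In particular, every full exceptional collection of line bundles on $Y$, taken in the reverse order, lifts to an exceptional collection on $X$.*

*Proof.* We may assume that the type is as in Lemma 3.1. Lift the two fiber chains by Lemma 4.1. Then $R_i-R_j$ is acyclic whenever $i<j$ lie in one segment. It remains to choose $T_k$.

For $1\le i\le k<j\le6$ we have
$$R_i-R_j=P+T_k+P',$$
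where $P$ is a terminal sum of the first chain and $P'$ is an initial sum of the second. The chains have lengths $(2,2)$, $(1,3)$ or $(3,1)$. In each case $w(P)+w(P')$ takes at most three values, by Lemma 4.1(3). Choose $w_0\in W$ different from all of them.

Take any lift $[\bar T_k,S]$; one exists because the branch curves generate $\operatorname{Pic}Y$. Since $\bar T_kf_1=1$, the set $S$ contains an odd number of curves from $B\cup\{C_1,C_2\}$. After adding the torsion divisor $C_1-C_0-B_3$ if necessary, $S$ contains exactly one of $C_1,C_2$. Then $|S\cap B|$ is even. Adding a combination of $t$ and $t'$, we arrange that $w(T_k)=w_0$.

Now each $P+T_k+P'$ has $w\ne0$ and involves exactly one of $C_1,C_2$. It has degree $1$ on $f_1$, and its Euler characteristic is zero by (1). So it is acyclic by Lemma 2.2(2). ∎

**Example 4.3.** For any $m\in\mathbb Z$, take the differences $T_1,\dots,T_5$ to be
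$$C_3+t,\qquad A_2-C_3,\qquad C_1+t'+mA_1,\qquad A_1-C_0,\qquad C_0+A_2-A_1+t .$$
Their classes are $\bar C_3,\bar A_0,f_3+mf_1,\bar A_3,\bar C_0$. Each has $\chi=0$, neighbors have intersection $1$, and other pairs are orthogonal. So all consecutive sums have $\chi=0$. The proof above, with $w_0=w(t')$, shows that the collection is exceptional. Here $\deg T_3=2m+2$.

**Lemma 4.4.** *For any exceptional collection of six line bundles on $X$, one has $\operatorname{Hom}(L_i,L_j)=0$ for all integers $i<j$.*

*Proof.* If $i$ and $j$ lie in different segments, then $R_j-R_i$ is negative on the nef divisor $A_1$. If they lie in one segment, then $\deg(R_j-R_i)\le0$ and $L_i\not\cong L_j$. ∎

For $\Upsilon=(L_1,\dots,L_6)$, put $n(\Upsilon)=\max_i|\deg T_i|$. We have $T_i^2=\deg T_i-2$, and the torsion of $\operatorname{Pic}X$ is finite. By the Hodge index theorem, only finitely many numerical types and collections have $n$ below a given bound.

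**Proposition 4.5.** *Let $\Upsilon$ be a lift constructed in Theorem 4.2, and suppose that $\deg T_i\le-11$ for some $i\in\mathbb Z$. This excludes only finitely many numerical types. Then the DG algebra of endomorphisms of $\bigoplus_{i=1}^6L_i$ is formal. Its cohomology algebra, and hence the category $\mathcal D=\langle\Upsilon\rangle$, is the same for all $X$.*

*Proof.* Each period has two gaps between segments. The degrees of the $T_i$ at these gaps add up to a number between $2$ and $6$, which gives the finiteness claim. Under our assumption the gaps alternate between *negative* ones, of degree at most $-11$, and *positive* ones, of degree at least $13$.

Let $1\le i<j\le6$ lie in different segments, and let $D=R_i-R_j$. There are three cases.

(a) *One negative gap separates $i$ and $j$.* Then $\deg D\le-7$, so $\deg(K_X+D)<0$. Hence $\operatorname{Ext}^2(L_i,L_j)=0$.

(b) *One positive gap separates them.* Write $\bar D=\bar B_0+mf_1+x\bar A_0+y\bar A_3$. The equation $\chi(D)=0$ reads $x(x+1)+y(y-1)=0$. So $\bar D$ is one of $\bar B_0,\bar B_3,f_2,f_3$ plus a multiple of $f_1$. The multiple is positive because $\deg D\ge13$. Thus $\bar D$ is nef and big, and $\operatorname{Ext}^1(L_i,L_j)=0$ by Lemma 2.2(1).

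(c) *Two gaps separate them.* Then $\bar D=-K_Y-\bar P$, where $\bar P$ is a consecutive sum in a fiber chain. We have $\bar PE\le1$ for every $(-1)$-curve $E$, and $\bar D^2=4-\deg P>0$. Again $\bar D$ is nef and big, so $\operatorname{Ext}^1(L_i,L_j)=0$.

We now extend the degree argument of [AO]. Take a strictly unital minimal $A_\infty$-model. Let $x_1,\dots,x_r$, $r\ge2$, be composable homogeneous classes between distinct objects. By Lemma 4.4 they have degree $1$ or $2$. The class $m_r(x_1,\dots,x_r)$ has degree $2+\sum(|x_s|-1)$. So it vanishes unless all $x_s$ are nonzero classes of degree $1$.

By (b) and (c), a path of such classes crosses no positive gap. By Lemma 4.1(2), it cannot stay in one segment. So it crosses exactly one gap, a negative one, and the product vanishes by (a).

Hence the DG algebra is formal, and its cohomology is $\mathrm k^6$ plus a square-zero ideal. It is determined by the dimensions of the Ext groups. These do not depend on $X$, by Lemma 2.1. ∎

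## 5. The semiorthogonal complements

Let $\mathcal A$ be an admissible subcategory on a smooth projective variety, with Serre functor $\mathsf S$. Put
$$\lambda(\mathcal A)=\sup_{P,Q\in\mathcal A}\ \limsup_{m\to\infty}\big(\dim\operatorname{Hom}^*(P,\mathsf S^{-m}Q)\big)^{1/m}.$$
Its logarithm is the entropy of $\mathsf S^{-1}$ in the sense of [DHKK]. It is invariant under equivalences.

It is also finite. Indeed, let $G$ be a classical generator of $\mathcal A$. For some $b$, the object $\mathsf S^{-1}G$ is a summand of an iterated extension of $b$ shifts of $G$. So $\dim\operatorname{Hom}^*(P,\mathsf S^{-m}G)$ grows by a factor of at most $b$ at each step, and $\lambda(\mathcal A)\le b$.

**Proposition 5.1.** *There is an absolute constant $n_0$ with the following property. Let $\Upsilon$ be any exceptional collection of six line bundles on $X$, and let $\mathcal A={}^\perp\langle\Upsilon\rangle$. If $n=n(\Upsilon)\ge n_0$, then $\lambda(\mathcal A)\ge n^2/4$.*

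*Proof.* We write $\ell$ for the length of the collection, since the argument will be used again with $\ell=7,8$.

*The Serre functor.* Let $\mathcal A_i=\langle L_i,\dots,L_{i+\ell-1}\rangle^\perp$. These categories are related by mutations, and $\mathcal A=\mathcal A_{\ell+1}$. So they are all equivalent. Let $\mathbb L_i$ be the left mutation through $L_i$. The left adjoint to the inclusion of $\mathcal A_i$ is $\mathbb L_i\cdots\mathbb L_{i+\ell-1}$, and therefore
$$\mathsf S_{\mathcal A_i}^{-1}Q=\mathbb L_i\cdots\mathbb L_{i+\ell-1}\big(Q(-K_X)\big)[-2].$$

Let $j$ be the first index of a segment. Put $Q_j=L_j$, and $Q_i=\mathbb L_iQ_{i+1}$ for $i<j$. For $i_0=j-\ell$ we get $Q_{i_0}\in\mathcal A_{i_0}$ and
$$\mathsf S^{-m}Q_{i_0}\cong Q_{i_0-\ell m}(-mK_X)[-2m].\tag{2}$$

*Cohomology sheaves.* Let $\mathcal H_i$ be the direct sum of the cohomology sheaves of $Q_i$. Put $v_j=1$, and $v_i=\dim\operatorname{Hom}^*(L_i,Q_{i+1})$ for $i<j$. We claim that $\mathcal H_i$ is an iterated extension of the $L_l$, $i\le l\le j$, with multiplicities $v_l$.

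Suppose this holds for $i+1$. Then $\operatorname{Hom}(L_i,\mathcal H_{i+1})=0$ by Lemma 4.4. So the evaluation map defining $\mathbb L_iQ_{i+1}$ is zero on cohomology sheaves. We get an exact sequence
$$0\to\mathcal H_{i+1}\to\mathcal H_i\to L_i^{\oplus v_i}\to0,$$
which proves the claim.

Moreover, the spectral sequence computing $\operatorname{Hom}^*(L_i,Q_{i+1})$ from the cohomology sheaves has only the columns $\operatorname{Ext}^1$ and $\operatorname{Ext}^2$. It degenerates, and so
$$v_i\ge|\chi(L_i,\mathcal H_{i+1})|=\Big|\sum_{i<l\le j}\chi(L_i,L_l)\,v_l\Big|.\tag{3}$$

*The estimate.* For $0<r<\ell$ and $m\ge0$, Riemann–Roch and $\chi(R_i-R_{i+r})=0$ give
$$\chi(L_i,L_{i+r+\ell m})=(m+1)\big(\deg(R_i-R_{i+r})+\tfrac m2K_X^2\big),\qquad \chi(L_i,L_{i+\ell m})=1+\tbinom{m+1}2K_X^2 .$$
Inside a segment $0\le\deg T_i\le2$, and the degrees in a period add up to $K_X^2$. Hence there is an absolute constant $c\ge1$ such that the following hold for $n>c$.

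- If $l$ lies $s\ge1$ segments after $i$, then $|\chi(L_i,L_l)|\le cs^2n$.
- For fixed $i$, the numbers with $s=1$ all have the same sign and absolute value at least $n-c$.

Let $u_g$ be the sum of the $v_l$ over the $g$-th segment before $j$, with $u_0=1$ and $u_g=0$ for $g<0$. Assume $n\ge90c$. We prove by induction on $g\ge0$ that $u_{g+1}\ge\frac n2u_g$. Apply (3) to the last index of the $(g+1)$-st segment:
$$u_{g+1}\ge(n-c)u_g-cn\sum_{s\ge2}s^2u_{g+1-s}\ge\Big(n-c-2c\sum_{s\ge2}s^2(2/n)^{s-2}\Big)u_g .$$
The last sum is at most $22$ for $n\ge4$. So $u_{g+1}\ge(n-45c)u_g\ge\frac n2u_g$.

Finally, let $P\in\mathcal A_{i_0}$ be the image of a skyscraper sheaf $\mathcal O_x$ under the left adjoint. The sheaves $\mathcal H_i$ are locally free, so (2) gives
$$\dim\operatorname{Hom}^*(P,\mathsf S^{-m}Q_{i_0})=\operatorname{rk}\mathcal H_{i_0-\ell m}\ge u_{2m}\ge(n/2)^{2m}.\qquad∎$$

We can now collect the results.

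**Theorem 5.2.** *Let $X$ be any Burniat surface with $K_X^2=6$.*

1. *Every full exceptional collection of line bundles on $Y$ lifts, in the reverse order, to an exceptional collection $\Upsilon$ on $X$. In the decomposition $\mathbf D^b(\operatorname{coh}(X))=\langle\mathcal D_\Upsilon,\mathcal A_\Upsilon\rangle$ one has $\mathrm{HH}_*(\mathcal A_\Upsilon)=0$ and $K_0(\mathcal A_\Upsilon)=\mathbb Z_2^6$.*
2. *For all but finitely many collections on $Y$, the lift can be chosen so that its DG algebra is formal and $\mathcal D_\Upsilon$ does not depend on $X$.*
3. *Any triangulated category is equivalent to $\mathcal A_\Upsilon$ for only finitely many exceptional collections $\Upsilon$ of six line bundles on $X$. Consequently $X$ contains infinitely many pairwise non-equivalent quasi-phantoms.*

*Proof.* One has $\mathrm{HH}_*(X)=\mathrm{HH}_0(X)=\mathrm k^6$ and $K_0(X)=\mathbb Z^6\oplus\mathbb Z_2^6$; see [AO, §4] and [IM]. So (1) follows from Theorem 4.2 by additivity. Part (2) is Proposition 4.5.

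By Proposition 5.1, the equivalence class of $\mathcal A_\Upsilon$ bounds $n(\Upsilon)$, which leaves finitely many $\Upsilon$. In Example 4.3, $n(\Upsilon)$ is unbounded. This proves (3). ∎

**Corollary 5.3.** *The product of $X$ with the classical Godeaux surface contains infinitely many pairwise non-equivalent phantoms, that is, quasi-phantoms with $K_0=0$.*

*Proof.* Let $\mathcal A'$ be the quasi-phantom of [BBS]. Both surfaces have $p_g=q=0$ and satisfy Bloch's conjecture, and their torsion groups have coprime orders. In this situation the product of the complements of two exceptional collections of maximal length is a phantom [GO, Theorem 1.12]. So $\mathcal A_\Upsilon\boxtimes\mathcal A'$ is a phantom.

Let $G'$ be a classical generator of $\mathcal A'$. The Künneth formula for the objects $P\boxtimes G'$ and $Q\boxtimes G'$ gives $\lambda(\mathcal A_\Upsilon\boxtimes\mathcal A')\ge\lambda(\mathcal A_\Upsilon)$, which is unbounded. ∎

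## 6. Burniat surfaces with $K_X^2=5$ and $4$

These surfaces arise when the configuration has $k=1$ or $2$ triple points, each lying on one curve from each of the pairs $\bar A_{1,2}$, $\bar B_{1,2}$, $\bar C_{1,2}$; see [BC]. Let $Y'\to Y$ be the blowup of the triple points $p_i$, with exceptional curves $E_i$. Then $X$ is the $\mathbb Z_2^2$-cover of $Y'$ branched along the strict transforms. It is minimal with $p_g=q=0$ and $K_X^2=6-k$, and $K_X\equiv-\frac12\pi^*K_{Y'}$.

Two triple points share at most one curve. After relabeling we may therefore assume that $p_i\in\bar A_i$. The notation $[\bar D,S]$, formula (1), Lemma 2.1 and Lemma 2.2(2) carry over to $Y'$ with the same proofs.

**Theorem 6.1.** *Every Burniat surface with $K_X^2=5$ or $4$, nodal or not, contains infinitely many pairwise non-equivalent quasi-phantoms, each orthogonal to an exceptional collection of $12-K_X^2$ line bundles.*

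*Proof.* For $1\le i\le k$, consider the chain
$$D_1=[E_i,\{A_0,A_i,C_3\}],\quad D_2=[\bar C_3-E_i,\{A_i,A_3,C_0,C_3\}],\quad D_3=[\bar A_0,\{A_3,B_0,B_3\}].$$
For its consecutive sums, the classes $N_\Delta$ have the following images in $\operatorname{Pic}Y$.

| | $N_\varnothing$ | $N_{A\cup B}$ | $N_{A\cup C}$ | $N_{B\cup C}$ |
|---|---|---|---|---|
| $D_1$ | 1;010 | 3;112 | 2;110 | 3;101 |
| $D_2$ | 1;010 | 2;001 | 1;000 | 3;102 |
| $D_3$ | 1;101 | 2;011 | 3;210 | 3;211 |
| $D_1+D_2$ | $\bar A_0$ | 2;001 | 2;110 | 3;102 |
| $D_2+D_3$ | 1;100 | 2;011 | 2;101 | 2;101 |
| $D_1+D_2+D_3$ | $\bar B_0$ | 2;011 | 3;211 | 2;101 |

The multiplicity of $N_\Delta$ at $p_j$ is $\frac12(s-\bar DE_j)$, where $s\le3$ is the number of curves of $S\triangle\Delta$ through $p_j$. It is $0$ or $1$, except for $D_1$ at $p_i$, where the four multiplicities are $1,1,1,2$. So every $N_\Delta$ is elementary or is one of the smooth rational curves $\bar A_0,\bar B_0$. All six sums are therefore acyclic.

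As the first chain take $(D_1,D_2,D_3)$ with $i=1$. As the second take $\iota(D_3,D_2,D_1)$ with $i=2$ if $k=2$, and $\iota(D_3,D_1+D_2)$ if $k=1$. Between them insert a divisor $T$ of class $f_3+mf_1$. For $k=2$ the classes are
$$E_1,\quad\bar C_3-E_1,\quad\bar A_0,\quad f_3+mf_1,\quad\bar A_3,\quad\bar C_0-E_2,\quad E_2 .$$
For $k=1$ the last two are replaced by $\bar C_0$. As in Example 4.3, all consecutive sums have $\chi=0$.

To define $T=[f_3+mf_1,S]$, start with $S=\{C_1,B_0,B_1,A_3\}$. If $m$ is odd, take the symmetric difference with $\{A_0,C_3\}$. Where necessary, correct the parity at $p_i$ by the symmetric difference with $\{A_0,A_i,C_3\}$.

Every consecutive sum containing $T$ then involves $C_1$ but not $C_2$, and its set meets $B$ in $\{B_0,B_1\}$ or $\{B_1,B_3\}$. By Lemma 2.2(2) it is acyclic. We obtain an exceptional collection of length $6+k$ for every $m$.

The conclusion of Lemma 4.4 holds for these collections. Indeed, each $R_i-R_j$ with $i<j$ is positive on one of the nef classes $\pi^*f_1$, $K_X$, $\pi^*H$. There are two segments per period, with $0\le\deg T_i\le2$ inside them. So the proof of Proposition 5.1 applies, and $\lambda\to\infty$ as $|m|\to\infty$. The complements are quasi-phantoms by additivity and [IM]. ∎

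## 7. Further remarks

Mutations and autoequivalences do not change the equivalence class of $\mathcal A_\Upsilon$. So the exceptional collections of length 6 on a Burniat surface with $K_X^2=6$ form infinitely many orbits under these operations. On $Y$ they form a single orbit, up to shifts [KO].

We have not decided whether the finitely many exceptions in Proposition 4.5 are needed, or whether Theorem 6.1 extends to $K_X^2\le3$.

Our method also does not reach higher rank. Any full exceptional collection on $Y$ has a numerical counterpart on $X$ obtained by mutations. But a mutation along $\operatorname{Ext}^2$ turns sheaves into complexes, so the following remains to be settled.

**Question.** Does every full exceptional collection of vector bundles on $Y$ lift, in the reverse order, to an exceptional collection of vector bundles on $X$ with the same numerical Chern characters?
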